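\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ud{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The least quantum centrifugal effect in a rotating frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine coherent state quantization of a particle in a rotating punctured plane adds a repulsive potential $\sigma/(2mr^2)$ and shifts the critical angular velocity $\Omega_c$ of a harmonic trap of frequency $\omega$. So far, the two effects have been treated as separately adjustable. We determine exactly which values of $\sigma$, $\Omega_c$ and the induced Aharonov-Bohm flux can result from a positive, affine covariant quantization. One always has $\Omega_c>\omega$. The least possible $\sigma$ is the Legendre transform of a ground state energy, and it is reached by a unique fiducial function, up to symmetries. For every flux it exceeds $\omega^2/(\Omega_c^2-\omega^2)$ by a positive amount smaller than $3/8$, which tends to $1/3$ as $\Omega_c\to\omega$. At zero flux, the opposite limit is governed by the two-dimensional quantum dipole problem. The parameter choices previously proposed to recover two known non-inertial Schr\"odinger equations are both excluded.
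\end{abstract}

\maketitle

{\it Introduction.---}
The rotation of a reference frame leaves a measurable trace on matter waves, as neutron interferometry has shown \cite{neutron}. For a particle of mass $m$, trapped harmonically in a plane which rotates with angular velocity $\Omega$, the classical Hamiltonian is
\begin{equation}
H=\frac{|p|^2}{2m}-\Omega\,q\times p+\frac{m\omega^2}{2}|q|^2 ,
\label{H}
\end{equation}
with $q\times p=q_1p_2-q_2p_1$. It is bounded below precisely when $|\Omega|\le\omega$. Most derivations of the quantum dynamics lead to the same Schr\"odinger equation \cite{standard}, but Klink and Wickramasekara obtained different coefficients \cite{klink}.

Gazeau, Koide and Murenzi \cite{gkm17} removed the rotation center from the plane, identified the resulting phase space with the similitude group SIM(2), and applied affine coherent state (ACS) quantization with a real fiducial vector. They found an extra potential $\sigma/(2mr^2)$ with $\sigma>0$, and a modified critical angular velocity $\Omega_c$. They also proposed that two choices of the fiducial vector account for the coefficients of Refs.\ \cite{standard} and \cite{klink}. The formalism was later extended to general weight functions \cite{gkm20}, and shown to generate an Aharonov-Bohm flux $2\pi\alpha$ \cite{gkmz}.

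These works express the constants of the quantum Hamiltonian as integrals of the fiducial vector or of the weight. They do not determine which values can occur together. This matters for any test of the theory, since the statement $\sigma>0$ alone is compatible with an arbitrarily small effect.

Here we solve this problem for all positive covariant quantizations, including those built on complex or mixed fiducial states. We find the exact set of attainable constants and the quantizations on its boundary. In particular, the least value $\Sigma$ of $\sigma$ at given $\Omega_c$ and $\alpha$ obeys
\begin{equation}
\frac{\omega^2}{\Omega_c^2-\omega^2}<\Sigma<\frac{\omega^2}{\Omega_c^2-\omega^2}+\frac38\, .
\label{intro}
\end{equation}
The left inequality is a noise relation of the Arthurs-Kelly type \cite{ak}. The description of uncertainty regions by ground state energies is borrowed from Werner and from Busch, Kiukas and Werner \cite{werner}. In our case the auxiliary Hamiltonian carries a flux and is not confining, so that the existence and uniqueness of the optimal state need a separate argument. We set $\hbar=1$.

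{\it Positive affine quantizations.---}
We identify the plane with $\C$. The group SIM(2) is the set of pairs $(q,p)$ with $q\ne0$, and it acts irreducibly on $L^2(\R^2_\ast,\ud^2x)$ by
\begin{equation}
(U(q,p)\psi)(x)=|q|^{-1}e^{\ii p\cdot x}\psi(x/q)\, .
\end{equation}
By a \emph{quantization} we mean a map $f\mapsto A_f=\int f\,\ud\mathsf{P}$, where $\mathsf{P}$ is a normalized positive operator valued measure on SIM(2) which is covariant under $U$.

Such measures were classified by Cassinelli, De Vito and Toigo \cite{cdt}. For a square integrable irreducible representation, they correspond one-to-one to the positive operators $T$ of unit trace, through
\begin{equation*}
\av{\phi|\mathsf{P}(X)\phi}=\int_X\ud g\,\av{CU(g)^{-1}\phi|TCU(g)^{-1}\phi}\, .
\end{equation*}
Here $\ud g$ is the left Haar measure, $C$ is the square root of the formal degree, and $\phi$ is in the domain of $C$. For SIM(2), $\ud g=\ud^2q\,\ud^2p$ and $C$ is the multiplication by $|x|/2\pi$ \cite{gkm20}. Diagonalizing $T$, we get for $\phi\in C_0^\infty(\R^2_\ast)$
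\begin{equation}
\av{\phi|A_f\phi}=\sum_j\int\frac{\ud^2q\,\ud^2p}{4\pi^2}\,f(q,p)\,|\av{U(q,p)\psi_j|\phi}|^2 ,
\label{Af}
\end{equation}
where $\sum_j\int|\psi_j(y)|^2|y|^{-2}\ud^2y=1$. ACS quantization is the case of a single $\psi$.

It is convenient to put
\begin{equation}
v_j(z)=\overline{\psi_j(1/z)}\, ,\qquad z=e^{t+\ii\theta} .
\end{equation}
Then $v=(v_j)$ is a normalized vector-valued function on the cylinder $\R\times S^1$ with measure $\ud t\,\ud\theta$. We write $\av{\cdot}$ for its expectation values, and $K=(K_t,K_\theta)=-\ii(\partial_t,\partial_\theta)$. In order that $|p|^2$ and $|q|^2$ have finite quantizations, we require throughout that $v$ belong to
\begin{equation*}
\cQ=\{v:\ v,\ Kv,\ zv\in L^2\}\, .
\end{equation*}
The constants of the quantization are
\begin{equation}
\begin{gathered}
N=N'+\ii N''=\av{z},\quad M=\av{|z|^2},\quad \kappa=\frac{|N|^2}{M},\\
(\beta,\alpha)=\av{K},\qquad \sigma=\|Kv\|^2-\alpha^2-\beta^2 .
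\end{gathered}
\label{const}
\end{equation}
Since $z$ has no eigenvector, the Cauchy-Schwarz inequality is strict and $\kappa<1$. Two operations leave $\kappa$, $\alpha$ and $\sigma$ unchanged. The \emph{translation} $v(z)\mapsto v(z/b)$, $b\ne0$, replaces $(N,M)$ by $(bN,|b|^2M)$. The \emph{gauge change} $v\mapsto e^{\ii ct}v$ only shifts $\beta$.

{\it Basic quantization formulae.---}
The amplitude in Eq.\ \eqref{Af} is the Fourier transform in $x$ of $|q|^{-1}v(q/x)\phi(x)$. We integrate over $p$ by the Plancherel theorem. Then, at fixed $x=re^{\ii\vartheta}$, we substitute $q=xz$, so that $\ud^2q/|q|^2=\ud t\,\ud\theta$. For functions of $q$ this gives
\begin{equation}
(I)\qquad A_q=Nx\, ,\qquad A_{|q|^2}=Mr^2 .
\end{equation}
Let $D=-\ii r\partial_r$ and $L=-\ii\partial_\vartheta$ act on $\phi$. In the polar frame at $x$, the momentum acts on $v(z)\phi(x)$ as $r^{-1}(D-K_t,L-K_\theta)$, and $q$ has components $r(\re z,\im z)$. Averaging over $z$ we find
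\begin{equation}
\begin{split}
(II)\quad \av{\phi|A_{|p|^2}\phi}={}&\|r^{-1}(D-\beta)\phi\|^2+\sigma\|r^{-1}\phi\|^2\\
&+\|r^{-1}(L-\alpha)\phi\|^2 ,
\end{split}
\end{equation}
\begin{equation}
\begin{split}
(III)\quad \av{\phi|A_{q\times p}\phi}={}&N'\av{\phi|L\phi}-N''\,\re\av{\phi|D\phi}\\
&-\gamma\|\phi\|^2 ,
\end{split}
\end{equation}
with $\gamma=\re\av{(\re z)K_\theta-(\im z)K_t}$. Formula $(II)$ contains the vector and scalar potentials of Refs.\ \cite{gkm20,gkmz}, which appear here as the mean and the variance of $K$. For a real $\psi$ one has $\alpha=\beta=0$, and $\sigma$ is the constant of Ref.\ \cite{gkm17}.

{\it Spectrum and critical angular velocity.---}
We insert $(I)$--$(III)$ in Eq.\ \eqref{H}, complete the square in $D$, and extract from $\phi$ the phase $\exp(\ii\beta\ln r-\ii m\Omega N''r^2/2)$. Up to an additive constant, the Hamiltonian becomes
\begin{equation}
\begin{split}
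A_H={}&\frac1{2m}\Big[-\partial_r^2-\frac1r\partial_r+\frac{(L-\alpha)^2+\sigma}{r^2}\Big]\\
&+\frac{m\varpi^2}{2}r^2-\Omega N'L\, ,
\end{split}
\label{AH}
\end{equation}
where $\varpi^2=M\omega^2-(N''\Omega)^2$. For $\varpi^2>0$, with the Friedrichs boundary condition in each sector $L=l\in\Z$, the eigenvalues are
\begin{equation}
E_{n,l}=\varpi\Big(2n+1+\sqrt{(l-\alpha)^2+\sigma}\Big)-\Omega N'l\, ,
\label{spec}
\end{equation}
with $n=0,1,\dots$. For $\varpi=0$ the spectrum in sector $l$ starts at $-\Omega N'l$, and for $\varpi^2<0$ it has no lower bound. Hence $A_H$ is bounded below if and only if $\varpi^2\ge(N'\Omega)^2$, that is,
\begin{equation}
|\Omega|\le\Omega_c=\omega/\sqrt\kappa\, .
\label{Oc}
\end{equation}
In particular, $\Omega_c>\omega$ for every quantization.

{\it The attainable constants.---}
On the cylinder, consider the scalar operator
\begin{equation}
h(\lambda,a)=K_t^2+(K_\theta-a)^2+\lambda|z-1|^2 ,
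\end{equation}
with $\lambda\ge0$ and $a\in\R$, and let $\cE(\lambda,a)$ be the bottom of its spectrum. For $0\le\kappa<1$ define
\begin{equation}
\Sigma(\kappa,\alpha)=\sup_{\lambda\ge0,\,a}\big[\cE(\lambda,a)-\lambda(1-\kappa)-(a-\alpha)^2\big] .
\label{Sigma}
\end{equation}
Our main result is the following.

\smallskip
\emph{Let $N\ne0$, $M>0$, $\alpha\in\R$ and $\kappa=|N|^2/M$.}

(a) \emph{A quantization with constants $(N,M,\alpha,\sigma)$ exists if and only if $\kappa<1$ and $\sigma\ge\Sigma(\kappa,\alpha)$.}

(b) \emph{When $\sigma=\Sigma(\kappa,\alpha)$, it is unique up to a gauge change, and it is generated by a single fiducial function.}

(c) \emph{For $0<\kappa<1$ and all $\alpha$,}
\begin{equation}
\frac{\kappa}{1-\kappa}<\Sigma(\kappa,0)\le\Sigma(\kappa,\alpha)<\frac{\kappa}{1-\kappa}+\frac38\, .
\label{bounds}
\end{equation}

(d) \emph{As $\kappa\to1$, uniformly in $\alpha$,}
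\begin{equation}
\Sigma(\kappa,\alpha)=\frac{\kappa}{1-\kappa}+\frac13+O(1-\kappa)\, .
\label{near1}
\end{equation}

(e) \emph{As $\kappa\to0$, $\Sigma(\kappa,\alpha)\to\delta(1-\delta)$, where $\delta$ is the fractional part of $\alpha$. Moreover,}
\begin{equation}
\inf_{0<\kappa<1}\frac{\Sigma(\kappa,0)}{\kappa}=\lim_{\kappa\to0}\frac{\Sigma(\kappa,0)}{\kappa}=\frac1{4|\epsilon_0|}\, ,
\label{near0}
\end{equation}
\emph{where $\epsilon_0<0$ is the ground state energy of the dipole Hamiltonian $-\nabla^2+r^{-1}\cos\vartheta$ in the plane.}
\smallskip

By Eq.\ \eqref{Oc}, statement (c) gives Eq.\ \eqref{intro}. The next three sections contain the proof.

{\it Elementary inequalities.---}
Let $v\in\cQ$ be normalized, with $\kappa>0$. We have
\begin{equation}
\min_b\av{|bz-1|^2}=1-\kappa\, ,
\label{minb}
\end{equation}
the minimum being reached at $b=\bar N/M$. Translate $v$ by this $b$, gauge $\beta$ away, and take the expectation value of $h(\lambda,a)$. This gives
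\begin{equation}
\cE(\lambda,a)\le\sigma+(a-\alpha)^2+\lambda(1-\kappa)
\label{key}
\end{equation}
for all $\lambda$ and $a$. Thus $\sigma\ge\Sigma(\kappa,\alpha)$ is necessary.

For an explicit bound, translate $v$ instead so that $N=1$, and consider the vector field $F=(\re z-1,\im z)$ on the cylinder. Then $\av{|F|^2}=(1-\kappa)/\kappa$ and $\av{\nabla\cdot F}=2\av{\re z}=2$. With $k=(\beta,\alpha)$ and $\mu=\kappa/(1-\kappa)$, an integration by parts yields
\begin{equation}
\|(\nabla-\ii k+\mu F)v\|^2=\sigma-\frac{\kappa}{1-\kappa}\, .
\label{square}
\end{equation}
No boundary term occurs, because $|F||v|^2$ is integrable. If the left side vanished, the equality of the mixed derivatives of $v$ would give $(\partial_\theta F_t-\partial_tF_\theta)v=-2(\im z)v=0$, which is impossible. Therefore $\sigma>\kappa/(1-\kappa)$.

Next, the real function $|v|=(\sum_j|v_j|^2)^{1/2}$ has the same $\kappa$ and zero flux. The diamagnetic inequality $|\nabla|v||\le|(\nabla-\ii k)v|$ holds for every real $k$, and shows that
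\begin{equation}
\sigma\ge\Sigma(\kappa,0)\, ,\qquad \cE(\lambda,a)\ge\cE(\lambda,0)\, .
\label{dia}
\end{equation}

For an upper bound we use, with $s>0$ and $|\theta|\le\pi$,
\begin{equation}
v_{s,\alpha}\propto e^{(st-e^t)/2}\,\cos^{2s+1}(\theta/2)\,e^{\ii\alpha\theta} .
\label{trial}
\end{equation}
The radial factor is the usual minimum uncertainty state of the half-line \cite{klauder}. The angular factor vanishes at $\theta=\pm\pi$, so $v_{s,\alpha}\in\cQ$ for every real $\alpha$, and $\av{K_\theta}=\alpha$. Gamma and beta integrals give
\begin{gather*}
\av{e^t}=s,\qquad \av{e^{2t}}=s(s+1),\\
\av{\cos\theta}=\frac{2s+1}{2s+2},\qquad \av{\tan^2(\theta/2)}=\frac1{4s+1}\, .
\end{gather*}
The constants of this state are therefore
\begin{equation}
\kappa_s=\frac{s(2s+1)^2}{4(s+1)^3}\, ,\qquad \sigma_s=\frac s4+\frac{(2s+1)^2}{4(4s+1)}\, .
\end{equation}
The parameter $\kappa_s$ takes all values in $(0,1)$, and
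\begin{equation*}
\sigma_s-\frac{\kappa_s}{1-\kappa_s}=\frac38-\frac1{16}\Big[\frac{17s+12}{8s^2+11s+4}-\frac1{4s+1}\Big] .
\end{equation*}
The bracket is positive, which proves the last inequality in Eq.\ \eqref{bounds}. The other two follow from Eqs.\ \eqref{square} and \eqref{dia} as soon as $\Sigma$ is known to be attained.

{\it The optimal fiducial function.---}
We first need two properties of $h(\lambda,a)$ for $\lambda>0$, when its form domain is $\cQ$. Let $d$ be the distance from $a$ to $\Z$.

The first concerns the essential spectrum. We have
\begin{equation*}
\int_{|t|>R}|z||v|^2\,\ud t\,\ud\theta\le e^{-R}\big(\|v\|^2+\|zv\|^2\big) .
\end{equation*}
With Rellich's theorem, this shows that the form $\av{v|(\re z)v}$ is compact on $\cQ$. The operator $h+2\lambda\re z$ is bounded below by $\lambda+d^2$, and broad wave packets sent to $t=-\infty$ show that this value lies in its essential spectrum. By Weyl's theorem \cite{rs},
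\begin{equation}
\cE(\lambda,a)\le\lambda+d^2 ,
\label{thr}
\end{equation}
and $\cE$ is an isolated eigenvalue whenever the inequality is strict. For $\lambda=0$, Eq.\ \eqref{thr} is an equality.

The second is that such an eigenvalue is simple for every $a$. In the presence of a flux the Perron-Frobenius argument fails in position space, but it applies to the Fourier components. Write $v=(2\pi)^{-1/2}\sum_lw_l(t)e^{\ii l\theta}$. The only term of $\av{h}$ which couples them is $-2\lambda\sum_l\int e^t\,\re(\bar w_{l+1}w_l)\,\ud t$, and the equation $hv=\cE v$ reads
\begin{equation}
\begin{split}
-w_l''+\big[(l-a)^2+\lambda+\lambda e^{2t}-\cE\big]w_l\quad&\\
=\lambda e^t(w_{l-1}+w_{l+1})&\, .
\end{split}
\label{sys}
\end{equation}
Suppose that all $w_l\ge0$. If one $w_l$ vanishes at a point, it vanishes identically by the strong maximum principle, and then so do its two neighbours. Hence \emph{a non-negative solution of Eq.\ \eqref{sys} is either zero or has all its components strictly positive.}

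The system is real, so it is enough to consider ground states with real $w_l$. The replacement $w_l\mapsto|w_l|$ does not raise $\av{h}$ and thus produces another ground state. It follows that no $w_l$ has a zero, and equality in the coupling term forces them all to have the same sign. Two such states cannot be orthogonal, which proves simplicity.

Now fix $\kappa\in(0,1)$ and $\alpha$, and call $G(\lambda,a)$ the bracket in Eq.\ \eqref{Sigma}. It is upper semicontinuous, being an infimum of continuous functions. Applying Eq.\ \eqref{key} to $v_{s,a}$ with $\kappa_s>\kappa$ gives
\begin{equation*}
G(\lambda,a)\le\sigma_s-\lambda(\kappa_s-\kappa)-(a-\alpha)^2 .
\end{equation*}
Hence $G$ has a maximum, at some $(\lambda_*,a_*)$. The main step is to show that Eq.\ \eqref{thr} is strict there.

Keep $a=a_*$ fixed and assume, on the contrary, that $\cE(\lambda_*)=\lambda_*+d^2$. For $\lambda>\lambda_*$, maximality gives
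\begin{equation}
\cE(\lambda)\le\cE(\lambda_*)+(\lambda-\lambda_*)(1-\kappa)<\lambda+d^2 .
\label{max}
\end{equation}
So $h(\lambda)$ has a normalized ground state $v^\lambda$ with positive components. Using it as a trial state for $h(\lambda_*)$, we get
\begin{equation*}
\cE(\lambda_*)\le\cE(\lambda)-(\lambda-\lambda_*)\av{|z-1|^2}\, .
\end{equation*}
Comparison with Eq.\ \eqref{max} shows that $\av{|z-1|^2}\le1-\kappa$ in the state $v^\lambda$, whence $\av{\re z}\ge\kappa/2$ and $\|zv^\lambda\|\le2$. As $\lambda\downarrow\lambda_*$, we have $\cE(\lambda)\to\cE(\lambda_*)$ and the $v^\lambda$ stay bounded in $\cQ$. A subsequence converges weakly to some $v\in\cQ$, and $v\ne0$ by the compactness of $\re z$. The components of $v$ are non-negative and solve Eq.\ \eqref{sys} with $\lambda=\lambda_*$ and $\cE=\lambda_*+d^2$.

If $\lambda_*=0$, these are decoupled equations with constant coefficients, which have no nonzero square integrable solution. If $\lambda_*>0$, all components are strictly positive. Choose $l$ with $|l-a_*|=d$, so that $w_l''\le\lambda_*e^{2t}w_l$. Since $w_l\in H^1(\R)$, as $t\to-\infty$ we have $w_l\to0$, and $w_l'\to0$ along a sequence. Two integrations give
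\begin{equation*}
w_l(t)\le\frac{\lambda_*}{4}e^{2t}\sup_{t'\le t}w_l(t')\, .
\end{equation*}
This forces $w_l(t)=0$ for $\lambda_*e^{2t}<4$, a contradiction.

Thus $\lambda_*>0$, and $\cE(\lambda_*,a_*)$ is a simple isolated eigenvalue. Let $v_*$ be its normalized eigenfunction with positive components. By analytic perturbation theory \cite{rs}, $\cE$ is differentiable at this point, and the Hellmann-Feynman formula turns $\partial_\lambda G=\partial_aG=0$ into
\begin{equation}
\av{|z-1|^2}=1-\kappa\, ,\qquad \av{K_\theta}=\alpha\, .
\end{equation}
Also $\beta=0$, because the components are real. Translations preserve the kinetic part of $h$, so they cannot lower $\av{|z-1|^2}$ in the ground state. By Eq.\ \eqref{minb}, the ratio $|N|^2/M$ of $v_*$ is then exactly $\kappa$. Finally, $\av{h}=\cE$ says that its $\sigma$ equals $G(\lambda_*,a_*)=\Sigma(\kappa,\alpha)$.

The states $e^{\ii c\sin t}v_*$, $c\in\R$, have the same $\kappa$ and $\alpha$, and
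\begin{equation*}
\sigma=\Sigma(\kappa,\alpha)+c^2\big(\av{\cos^2t}-\av{\cos t}^2\big) .
\end{equation*}
They reach every larger value of $\sigma$, and a translation adjusts $N$. This proves (a) and completes (c).

If any $v$ has $\sigma=\Sigma(\kappa,\alpha)$, then Eq.\ \eqref{key} is an equality at $(\lambda_*,a_*)$. After the translation by $\bar N/M$ and the gauge change, each $v_j$ is therefore a multiple of $v_*$. This proves (b). Note also that $\Sigma$ is convex in $\kappa$ by its definition, and strictly increasing because $\lambda_*>0$.

The function $\cE(\lambda,a)-a^2$ is even in $a$, and concave as an infimum of affine functions. For $\alpha=0$ we may thus take $a_*=0$, and $v_*$ is then real. The optimal $\psi$ is not claimed to be square integrable for $\ud^2y$, which Eq.\ \eqref{Af} does not require. However, smooth compactly supported functions are dense in $\cQ$, and the constants \eqref{const} are continuous on it. The bound $\sigma\ge\Sigma(\kappa,0)$ is therefore sharp also among the real, normalizable fiducial vectors used in Ref.\ \cite{gkm17}.

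{\it The two limiting regimes.---}
The limit $\kappa\to1$ is governed by large $\lambda$. The potential $V=|z-1|^2$ has a single zero, at $t=\theta=0$, and is bounded away from zero outside any neighbourhood of it. Put $\eta=\lambda^{-1/4}$, $(t,\theta)=\eta(\xi,\zeta)$ and $\rho^2=\xi^2+\zeta^2$. Then
\begin{equation*}
\begin{split}
\eta^2h(\lambda,0)={}&-\nabla^2+\rho^2+\eta\,\xi\rho^2\\
&+\eta^2\Big[\frac{\rho^4}{4}+\frac{\rho^2(\xi^2-\zeta^2)}{3}\Big]+\cdots .
\end{split}
\end{equation*}
The unperturbed ground state $g\propto e^{-\rho^2/2}$ has energy $2$ and moments $\av{\rho^{2n}}=n!$, so the quartic term contributes $\eta^2/2$. With $u=\xi(\rho^2+4)/6$ one checks that
\begin{equation*}
(-\nabla^2+\rho^2-2)(ug)=\xi\rho^2g\, .
\end{equation*}
The cubic term thus contributes $-\eta^2\av{\xi\rho^2u}=-7\eta^2/6$ in second order. Odd orders vanish by parity, and we obtain
\begin{equation}
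\cE(\lambda,a)=2\sqrt\lambda-\frac23+O\big((1+\lambda)^{-1/2}\big) .
\label{semi}
\end{equation}

Let us justify Eq.\ \eqref{semi}, uniformly in $a$. For bounded $\lambda$ it follows from $0\le\cE\le\lambda+1/4$. For large $\lambda$, the upper bound is the Rayleigh quotient of $e^{\ii a\theta}(1-\eta u)g$, smoothly cut off inside the unit disc of the $(t,\theta)$ plane.

For the lower bound we may take $a=0$, by Eq.\ \eqref{dia}. Apply the IMS localization formula with cutoffs varying on the annulus $1/4\le t^2+\theta^2\le1$. The outer piece has energy of order at least $\lambda$. In the inner piece, the bounded localization error is absorbed by lowering $V$ near the annulus. This piece is then bounded below by $-\nabla^2+\lambda\tilde V$ on $\R^2$, where $\tilde V$ is smooth, equals $V$ near the origin, is positive elsewhere and is constant at infinity. For such a single non-degenerate well, the perturbation series is the asymptotic expansion of the lowest eigenvalue \cite{simon}. This establishes Eq.\ \eqref{semi}.

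Now let $\varepsilon=1-\kappa$, and use
\begin{equation*}
2\sqrt\lambda-\varepsilon\lambda=\varepsilon^{-1}-\varepsilon\big(\sqrt\lambda-\varepsilon^{-1}\big)^2 .
\end{equation*}
The choice $a=\alpha$, $\lambda=\varepsilon^{-2}$ in Eq.\ \eqref{Sigma} gives $\Sigma\ge\varepsilon^{-1}-2/3-O(\varepsilon)$. Conversely, $G\le\varepsilon^{-1}-2/3+O(\varepsilon)$ for $\sqrt\lambda\ge1/(2\varepsilon)$, and $G\le3/(4\varepsilon)+O(1)$ otherwise. This proves (d).

We turn to $\kappa\to0$. By Eq.\ \eqref{thr},
\begin{equation*}
\Sigma(0,\alpha)=\sup_a\big[d^2-(a-\alpha)^2\big]=\delta(1-\delta)\, .
\end{equation*}
To see the last equality, shift $\alpha$ to $\delta$ and use $d^2\le(1-\delta)a^2+\delta(a-1)^2$, which is an equality at $a=1/2$. Since $\Sigma$ is finite, convex and non-decreasing on $[0,1)$, it is continuous at $\kappa=0$.

For $\alpha=0$ we have
\begin{equation}
\Sigma(\kappa,0)=\sup_{\lambda\ge0}\,[\lambda\kappa-B(\lambda)]\, ,
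\label{leg}
\end{equation}
where the binding energy $B(\lambda)=\lambda-\cE(\lambda,0)$ is convex and non-negative. By the conformal invariance of the Dirichlet integral, the form of $h(\lambda,0)-\lambda$ becomes, in the flat $z$ plane,
\begin{equation*}
\int\ud^2z\,\Big[|\nabla v|^2+\lambda\Big(1-\frac{2\cos\theta}{|z|}\Big)|v|^2\Big] .
\end{equation*}
Now $C_0^\infty(\R^2_\ast)$ is dense in $H^1(\R^2)$, and by scaling and reflection the operator $-\nabla^2-2\lambda\cos\theta/|z|$ has ground state energy $4\lambda^2\epsilon_0$. Hence $B(\lambda)=0$ exactly for $\lambda\le\lambda_c=1/(4|\epsilon_0|)$, and $\Sigma(\kappa,0)\ge\lambda_c\kappa$.

For any $\lambda_1>\lambda_c$, convexity gives $B(\lambda)\ge\lambda B(\lambda_1)/\lambda_1$ when $\lambda\ge\lambda_1$. If $\kappa<B(\lambda_1)/\lambda_1$, these $\lambda$ do not contribute to Eq.\ \eqref{leg}, so $\Sigma(\kappa,0)\le\lambda_1\kappa$. This proves (e).

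The dipole Hamiltonian is known from the study of edge dislocations \cite{dipole}. The published numerical value $\epsilon_0\approx-0.13775$ \cite{amore} corresponds to $\lambda_c\approx1.815$. None of our proofs uses this value.

For completeness, consider $N=0$, where the rotation drops out of Eq.\ \eqref{AH}. The attainable values are then exactly $\sigma>\delta(1-\delta)$. Indeed, $K_\theta$ has integer spectrum, so its variance is at least $\delta(1-\delta)$, while that of $K_t$ is positive. Conversely, take the components $l=\alpha-\delta$ and $l+1$, with weights $1-\delta$ and $\delta$ and real profiles of disjoint supports. A rescaling of $t$ gives $K_t$ any positive variance.

{\it Consequences for the rotating frame.---}
The parameters of Ref.\ \cite{gkm17} are $\mathcal N_0=N$ and $\mathcal N_1=M/2$. The choices $(\mathcal N_0,\mathcal N_1)=(1,1/2)$ and $(2,1/2)$ were proposed there to reproduce the coefficients of Refs.\ \cite{standard} and \cite{klink}. They mean $\kappa=1$ and $\kappa=4$, so no fiducial state realizes either. The first can be approached only as $\sigma\to\infty$, and the second cannot be approached at all. We also note that Eq.\ \eqref{Oc} reads $\Omega_c=\sqrt{2\mathcal N_1}\,\omega/\mathcal N_0$; the expression in the arXiv version of Ref.\ \cite{gkm17} has an extra factor $\sqrt2$.

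The critical angular velocity also controls the need for a boundary condition at the axis. By Weyl's limit point criterion \cite{rs}, the operator \eqref{AH} is essentially self-adjoint on $C_0^\infty(\R^2_\ast)$ if and only if $\sigma+(l-\alpha)^2\ge1$ for all $l$. Let $\kappa_c$ be the unique solution of $\Sigma(\kappa_c,0)=1$. By (a) and (c), all quantizations with a given $\kappa$ yield an essentially self-adjoint $A_H$ if and only if $\kappa\ge\kappa_c$, and
\begin{equation}
5/13<\kappa_c<1/2\, .
\end{equation}
In particular, the condition $\sigma\ge1$, which was imposed as a choice in Ref.\ \cite{gkm17}, holds automatically when $\Omega_c\le\sqrt2\,\omega$.

Finally, impose the canonical normalization $A_q=x$, so that $N=1$ and $M=1/\kappa$. At $\Omega=0$ there is no additive constant in Eq.\ \eqref{AH}, and Eqs.\ \eqref{spec} and \eqref{bounds} give
\begin{equation}
E_{n,l}>\omega\Big(\frac1{\sqrt\kappa}+\frac1{\sqrt{1-\kappa}}\Big)\ge2\sqrt2\,\omega\, .
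\end{equation}
The zero-point energy thus stays a finite distance above its canonical value $\omega$, whatever the fiducial state.

{\it Concluding remarks.---}
For the rotating oscillator, the freedom of positive affine quantization is exactly the region $\kappa<1$, $\sigma\ge\Sigma(\kappa,\alpha)$. The extra centrifugal term and the shift of the critical angular velocity cannot both be small: as $\Omega_c\to\omega$, the least $\sigma$ diverges like $\omega/[2(\Omega_c-\omega)]$. This makes the scheme testable as a whole. For a trap of known classical frequency $\omega$, a spectrum with $\sigma(\Omega_c^2-\omega^2)\le\omega^2$ would exclude all fiducial states at once.

Positivity cannot be dropped from these statements. The affine Wigner quantization of Ref.\ \cite{gkm20} is covariant but not positive, and it is reported there to reproduce the canonical rules, for which $\kappa=1$ and $\sigma=0$.

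\begin{thebibliography}{99}

\bibitem{neutron} S. A. Werner, J.-L. Staudenmann and R. Colella, Phys. Rev. Lett. {\bf 42}, 1103 (1979); J. J. Sakurai, Phys. Rev. D {\bf 21}, 2993 (1980).

\bibitem{standard} B. Mashhoon, Phys. Rev. Lett. {\bf 61}, 2639 (1988); S. Takagi, Prog. Theor. Phys. {\bf 85}, 463 (1991).

\bibitem{klink} W. H. Klink and S. Wickramasekara, Phys. Rev. Lett. {\bf 111}, 160404 (2013).

\bibitem{gkm17} J.-P. Gazeau, T. Koide and R. Murenzi, {\it More quantum centrifugal effect in rotating frame}, EPL {\bf 118}, 50004 (2017), arXiv:1704.02832.

\bibitem{gkm20} J.-P. Gazeau, T. Koide and R. Murenzi, {\it 2-D covariant affine integral quantization(s)}, Adv. Oper. Theory {\bf 5}, 901 (2020), arXiv:1911.00578; erratum, {\it ibid.} {\bf 7} (2022).

\bibitem{gkmz} J.-P. Gazeau, T. Koide, R. Murenzi and A. Zlotak, {\it A purely geometrical Aharonov-Bohm effect}, arXiv:2412.13919.

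\bibitem{ak} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. {\bf 44}, 725 (1965); E. Arthurs and M. S. Goodman, Phys. Rev. Lett. {\bf 60}, 2447 (1988).

\bibitem{werner} R. F. Werner, {\it Uncertainty relations for general phase spaces}, arXiv:1601.03843; P. Busch, J. Kiukas and R. F. Werner, {\it Sharp uncertainty relations for number and angle}, J. Math. Phys. {\bf 59}, 042102 (2018), arXiv:1604.00566.

\bibitem{cdt} G. Cassinelli, E. De Vito and A. Toigo, J. Math. Phys. {\bf 44}, 4768 (2003), arXiv:quant-ph/0302187; see also J. Kiukas, arXiv:math-ph/0601003.

\bibitem{klauder} G. Watson and J. R. Klauder, J. Math. Phys. {\bf 41}, 8072 (2000), arXiv:quant-ph/0001026.

\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, New York, 1975 and 1978).

\bibitem{simon} B. Simon, {\it Semiclassical analysis of low lying eigenvalues. I}, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).

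\bibitem{dipole} K. Dasbiswas, D. Goswami, C.-D. Yoo and A. T. Dorsey, Phys. Rev. B {\bf 81}, 064516 (2010).

\bibitem{amore} P. Amore and F. M. Fern\'andez, {\it Bound states for the quantum dipole moment in two dimensions}, arXiv:1209.0195.

\end{thebibliography}

\end{document}
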